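\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of logarithmic escape\\ for the greedy server on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers arrive on the real line as a space--time Poisson process, and a single
server always goes to the nearest one. Foss, Rolla and Sidoravicius proved that
the server escapes to infinity at a logarithmic rate, provided that the service
times have an exponential moment. We give a short proof in which their block
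construction is replaced by an estimate on two consecutive steps. One argument
covers all speeds, and the service times only need a finite mean.

\medskip
\noindent\emph{AMS subject classifications:} 60K25, 60K35, 90B22.

\noindent\emph{Keywords:} greedy server, self-interaction, transience, records.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study a queueing system in which one server attends to customers scattered
along $\RR$. At time $0$ the server is at the origin, and the waiting customers
form a Poisson process of intensity $1$. Further customers appear according to
an independent Poisson process on $\RR\times\RR_+$ of intensity $\lambda>0$. The
server repeats the following step. It picks the closest waiting customer, moves
to it at speed $v\in(0,\infty]$ without reconsidering its choice on the way, and
serves it, whereupon the customer disappears. The service times are i.i.d.,
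independent of the customers, and distributed as a variable $T\ge0$ with
$\EE T=1$. This system is known as the \emph{greedy server}.

The model goes back to the conjecture of Coffman and Gilbert \cite{CG} that the
greedy server on a circle is stable at every speed, as long as the arrival rate
is below the service rate; see the survey \cite{RFK}. The line describes what
happens \emph{locally} on a crowded circle. A discrete version on $\ZZ$ was
studied by Kurkova and Menshikov \cite{KM} and, in its critical case, by Cruise
and Wade \cite{CW}.\footnote{Without new arrivals one obtains the greedy walk on a
fixed point process, for which we refer to \cite{BFL,GT,RST}.}
On $\RR$, Foss, Rolla and Sidoravicius \cite{FRS} proved transience and found the
rate of escape. Their method was then a main ingredient in the proof of the
stability conjecture by Rolla and Sidoravicius \cite{RS}.

The motion is \emph{self-repelling}: few customers wait where the server has
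recently been. But it does step backward from time to time, and one has to show
that such steps do not build up into a change of direction. In both \cite{FRS}
and \cite{RS} this is done by a block construction followed by a renewal
argument. In \cite{FRS} the blocks are groups of customers of growing size, and
the length, duration, gaps and order of service are controlled in each block. The
construction is carried out for $T=1$ and $v=\infty$, and then adapted to the
general case.

In this paper we prove the theorem of \cite{FRS} without blocks.

\begin{theorem}
\label{thm:main}
Let $\lambda>0$ and $0<v\le\infty$, and write $\mathcal S_t$ for the position of
the server at time $t$. Almost surely,
\[
\frac{\mathcal S_t}{\lambda^{-1}\log t}\longrightarrow +1
\qquad\text{or}\qquad
\frac{\mathcal S_t}{\lambda^{-1}\log t}\longrightarrow -1
\qquad\text{as } t\to\infty,
\]
and each alternative has probability $1/2$. In particular, the server is transient.
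\end{theorem}

\begin{remark}
Theorem 1 of \cite{FRS} has the same conclusion, under the additional hypothesis
that $\EE e^{\alpha T}<\infty$ for some $\alpha>0$. Here we use only $\EE T=1$.
\end{remark}

\begin{remark}
No result of \cite{FRS} is assumed. We rely on elementary properties of Poisson
processes, the Borel--Cantelli lemma, the strong law of large numbers and the
ergodicity of i.i.d.\ sequences.
\end{remark}

The heuristic picture, which is taken from \cite{FRS}, is as follows. Let
$\lambda=1$, and suppose that after $n$ steps the server is at the right end of the
region it has explored. Ahead of it the customers have density about $n$, so its
steps have length about $1/n$, and these lengths add up to $\log n$. Just behind
it the density is of order one. It therefore takes a customer from the explored
region with probability of order $1/n$, and does so twice in a row with
probability of order $1/n^2$, which is summable.

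We turn this two-step picture directly into a proof. What has to be checked is
that the thinly populated zone behind the server is long enough to absorb its
next two searches. This follows from a \emph{conservation law}, which does not
depend on the order in which the last customers were served. Everything that can
go wrong in the two steps is then measured by one term $Y_n$ of a stationary
sequence, and we only need $Y_n=o(n)$. This holds because $Y_n$ is integrable, so
there are no scales to choose and no large deviation estimates.

Two more ideas come from \cite{FRS}. One is the representation of the process by
a unimodal profile driven by exponential and uniform variables. The other is to
start the motion with a large search that ends on its more crowded side. The word
\emph{age} is borrowed from \cite{RS}. Our use of an event of the driving sequence
that works for every initial state is in the spirit of Borovkov's renovating
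events \cite{BF,FK}.

The paper has two further sections. In Section~\ref{sec:profile} we represent the
process as a recursion, state Proposition~\ref{prop:escape} about this recursion,
and deduce Theorem~\ref{thm:main}. In Section~\ref{sec:records} we prove
Proposition~\ref{prop:escape}.

\section{The environment seen by the server}
\label{sec:profile}

Multiplying distances by $\lambda$ makes the arrival intensity equal to $1$. The
initial intensity becomes $1/\lambda$, and we keep the letter $v$ for the new
speed. In these units we have to show that $\mathcal S_t/\log t\to\pm1$. We read
$z/v$ as $0$ when $v=\infty$, and write $f\sim g$ for $f/g\to1$.

Step $n\ge1$ begins at time $t_n$ with the server at $S_{n-1}$, where $t_1=0$. The
server searches the interval
\[
I_n=[S_{n-1}-z_n,\,S_{n-1}+z_n]
\]
and finds the nearest customer at one of its endpoints, $S_n$. The service takes
time $T_n$. Starting from $h_1\equiv1/\lambda$, we set
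\begin{equation}
\label{eq:update}
t_{n+1}=t_n+\frac{z_n}{v}+T_n,
\qquad
h_{n+1}=h_n\I_{\RR\setminus I_n}+(t_{n+1}-t_n).
\end{equation}
We call $h_n(x)$ the \emph{age} of $x$ at step $n$. If $x$ has been searched
before, it is the time elapsed since the last such search.

A pair $(h,s)$ is \emph{admissible} if $h\colon\RR\to[0,\infty)$ is bounded, has
infinite integral, is nonincreasing on $(-\infty,s]$ and is nondecreasing on
$[s,\infty)$. If $(h_n,S_{n-1})$ is admissible then so is $(h_{n+1},S_n)$, because
$h_n\I_{\RR\setminus I_n}$ vanishes on an interval containing both $S_{n-1}$ and
$S_n$.

\medskip
\textit{The recursion.}
Take any admissible pair $(h_1,S_0)$ and any sequence $w$ of triples
$w_n=(E_n,U_n,T_n)$ with $E_n>0$, $0<U_n<1$ and $T_n\ge0$. Given $(h_n,S_{n-1})$,
let $z_n>0$ be the smallest number such that
\begin{equation}
\label{eq:search}
\int_{I_n}h_n(x)\,\dd x=E_n.
\end{equation}
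Let $p\le q$ be the values of $h_n$ at the endpoints of $I_n$. Then $h_n\le q$ on
$I_n$, so $q>0$. Call these endpoints the \emph{younger} and the \emph{older} one,
with the left one counted as younger in case of a tie, and put
\begin{equation}
\label{eq:side}
S_n=
\begin{cases}
\text{the younger endpoint}, & \text{if } U_n\le p/(p+q),\\
\text{the older endpoint}, & \text{otherwise.}
\end{cases}
\end{equation}
In particular, $U_n>\frac12$ always selects the older endpoint. Finally, define
$t_{n+1}$ and $h_{n+1}$ by \eqref{eq:update}.

Under $\PP$, the variables $E_n,U_n,T_n$, $n\in\ZZ$, are all independent, with
$E_n$ standard exponential, $U_n$ uniform on $(0,1)$ and $T_n$ distributed as $T$.
The indices $n\le0$ play no part in the recursion. They only serve to make
certain sequences stationary.

\begin{lemma}
\label{lem:law}
Started from $h_1\equiv1/\lambda$ and $S_0=0$, the recursion produces under $\PP$ a
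sequence $(t_n,S_n)_{n\ge1}$ with the same law as that of the greedy server.
\end{lemma}

\begin{proof}
Consider the greedy server. We show by induction that, given $(S_i,T_i)_{i<n}$,
the customers waiting at time $t_n$ form a Poisson process of intensity
$h_n(x)\,\dd x$, independent of the later arrivals and service times. This is true
for $n=1$. If it is true for $n$, the distances of these customers from $S_{n-1}$
form a Poisson process on $(0,\infty)$ of intensity
$h_n(S_{n-1}-r)+h_n(S_{n-1}+r)$. Each customer lies on the left or on the right,
independently, with probabilities proportional to these two terms. Looking at the
first point, we see that $\int_{I_n}h_n$ is standard exponential and that, given
$z_n$, each endpoint is chosen with probability proportional to its age. This is
the transition \eqref{eq:search}--\eqref{eq:side}.

By the strong Markov property at the first point, the remaining customers form,
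given $(S_i,T_i)_{i\le n}$, a Poisson process of intensity
$h_n\I_{\RR\setminus I_n}$. The time $t_{n+1}$ is determined by
$(S_i,T_i)_{i\le n}$, which does not involve the arrivals after $t_n$. So the
arrivals during $(t_n,t_{n+1}]$ add an independent Poisson process of constant
intensity $t_{n+1}-t_n$, and the claim follows for $n+1$.
\end{proof}

Theorem~\ref{thm:main} is a consequence of the following statement, proved in the
next section.

\begin{proposition}
\label{prop:escape}
There is an event $G$ with $\PP(G)>0$ such that, for every $w\in G$ and every
admissible $(h_1,S_0)$, the recursion satisfies $t_n\sim n$, and $S_n/\log n$
converges to $+1$ or to $-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By ergodicity, almost surely there is an $m\ge0$ with $(w_{m+n})_{n\in\ZZ}\in G$.
The steps after the $m$th are obtained by running the recursion with this shifted
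sequence from the admissible pair $(h_{m+1},S_m)$. Since
Proposition~\ref{prop:escape} holds for every admissible pair, it does not matter
that $m$ depends on the future. Hence $t_n\sim n$ and $S_n/\log n\to\pm1$ almost
surely, and by Lemma~\ref{lem:law} the same holds for the greedy server. For
$t_n\le t<t_{n+1}$ the position $\mathcal S_t$ lies between $S_{n-1}$ and $S_n$, so
$\mathcal S_t/\log t\to\pm1$. The two signs are equally likely because the model
is invariant under $x\mapsto-x$.
\end{proof}

\section{Record argument}
\label{sec:records}

We now prove Proposition~\ref{prop:escape}. Fix an admissible pair $(h_1,S_0)$.
The event $G$ will require $U_1>\frac12$, so we assume that $S_1$ is the older
endpoint of $I_1$. We also assume that $S_1>S_0$. The other case is the mirror
image, since nothing below depends on how ties are broken.

Let $a$ be the left endpoint of $I_1$, and let $b_n$ be the right endpoint of the
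interval $I_1\cup\dots\cup I_n$. We say that step $n$ is a \emph{record} if
\[
I_1\cup\dots\cup I_n=[a,S_n].
\]
Step $1$ is a record. Our aim is to show that on $G$ at least one of any two
consecutive steps is a record.

Summing \eqref{eq:update} gives the conservation law
\begin{equation}
\label{eq:conservation}
h_j+\sum_{i<j}h_i\I_{I_i}=h_1+t_j .
\end{equation}
It is also clear from \eqref{eq:update} that
\begin{equation}
\label{eq:young}
h_j\le t_j-t_i\quad\text{on } I_i,\qquad\text{for } i<j.
\end{equation}
Write
\[
\Sigma_n=T_1+\dots+T_n,\qquad F_n=E_{n+1}+E_{n+2},\qquad N_n=h_1(S_n)+t_{n+1}.
\]
If $n$ is a record, then $h_1\le h_1(S_1)$ on $I_1$ and $h_1$ is nondecreasing on
$[S_1,\infty)$. So $h_1(S_n)$ is the maximum of $h_1$ on $[a,S_n]$. It is positive,
and therefore $N_n>t_{n+1}\ge\Sigma_n$.

\begin{lemma}
\label{lem:record}
Let $n$ be a record.
\begin{enumerate}
\item[(a)] For $j>n$, we have $h_j\ge N_n$ on $(b_{j-1},\infty)$.
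\item[(b)] For $1\le\ell\le n$, the set $I_\ell\cup\dots\cup I_n$ is an interval
with right endpoint $S_n$ and length at least $(E_\ell+\dots+E_n)/N_n$.
\item[(c)] We have $z_{n+1}\le E_{n+1}/N_n$ and $z_{n+2}\le2F_n/N_n$. Neither
$I_{n+1}$ nor $I_{n+2}$ extends to the left of $S_n-3F_n/N_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x>b_{j-1}\ge S_n$, \eqref{eq:conservation} gives
$h_j(x)=h_1(x)+t_j\ge N_n$.

(b) Consecutive intervals $I_i$ overlap, and their union contains $S_n$ and lies
in $[a,S_n]$. On this union, \eqref{eq:conservation} with $j=n+1$ gives
$\sum_{i=\ell}^nh_i\I_{I_i}\le N_n$. Integrate and use \eqref{eq:search}.

(c) By (a) and \eqref{eq:search}, for $j>n$ the interval $I_j$ extends at most
$E_j/N_n$ beyond $b_{j-1}$. Now $b_n=S_n$ and $b_{n+1}-S_{n+1}\le2z_{n+1}$, whence
$z_{n+1}\le E_{n+1}/N_n$ and $z_{n+2}\le2z_{n+1}+E_{n+2}/N_n$. Thus
$z_{n+2}\le2F_n/N_n$ and $z_{n+1}+z_{n+2}\le3F_n/N_n$.
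\end{proof}

\textit{Looking back.}
Parts (b) and (c) tell us how many past searches are needed to cover the backward
reach of the next two. Accordingly, let
\[
\ell_n=\max\{\ell\le n: E_\ell+\dots+E_n\ge3F_n\},
\qquad
A_n=\sum_{i=\ell_n}^{n+1}(T_i+1),
\]
\[
V_n=\max_{j\in\{n+1,n+2\}}\min\{E_j,U_j\},
\qquad
Y_n=\frac{(1+4F_n)A_n}{V_n}.
\]
These variables depend on $w$ only. Since $V_n\le1\le A_n$, each of $F_n$, $A_n$ and
$n-\ell_n$ is at most $Y_n$.

\begin{lemma}
\label{lem:Y}
Almost surely, $Y_n/n\to0$.
\end{lemma}

\begin{proof}
The $Y_n$ are identically distributed, so by the Borel--Cantelli lemma it is
enough to show that $\EE Y_n<\infty$. Condition on $E_j$ and $U_j$ for $j>n$. The
number $n-\ell_n$ counts the partial sums $E_n,\ E_n+E_{n-1},\dots$ that are less
than $3F_n$, so it is Poisson with mean $3F_n$. The $T_i$ are independent of it and
have mean $1$. Hence
\[
\EE Y_n=2\,\EE\left[\frac{(1+4F_n)(2+3F_n)}{V_n}\right].
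\]
By independence, $\PP(V_n\le s)\le(2s)^2$, so $1/V_n\in L^{3/2}$.\footnote{This is
where two steps are needed: $1/\min\{E_j,U_j\}$ is not integrable.}
Since $F_n$ has all moments, H\"older's inequality shows that $\EE Y_n<\infty$.
\end{proof}

We say that $n$ is \emph{regular} if
\[
\ell_n\ge3,\qquad Y_n<\Sigma_n,\qquad\text{and}\qquad
2F_m/v\le\Sigma_m\ \text{ for all } m\ge\ell_n-2.
\]
The last condition is used only to bound travel times. The next lemma is the
two-step estimate announced in the introduction.

\begin{lemma}
\label{lem:two}
Let $n$ be a regular record, and suppose that at least one of any two consecutive
steps among $1,\dots,n$ is a record. Then
\begin{equation}
\label{eq:behind}
h_j\le A_n\quad\text{on } I_j\cap(-\infty,b_{j-1}],\qquad\text{for } j=n+1,n+2,
\end{equation}
and one of the steps $n+1$ and $n+2$ is a record.
\end{lemma}

\begin{proof}
For $\ell_n\le i\le n+1$ there is a record $m\in\{i-2,i-1\}$. By
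Lemma~\ref{lem:record}(c) and regularity, $z_i/v\le2F_m/(vN_m)\le1$. Therefore
$t_{n+2}-t_{\ell_n}\le A_n$.

Let $j\in\{n+1,n+2\}$. By Lemma~\ref{lem:record}(b),(c) and the choice of $\ell_n$,
the interval $I_j$ does not extend to the left of $I_{\ell_n}\cup\dots\cup I_n$.
Thus $I_j\cap(-\infty,b_{j-1}]\subseteq I_{\ell_n}\cup\dots\cup I_{j-1}$, and
\eqref{eq:young} gives \eqref{eq:behind}. It also follows that $j$ is a record as
soon as $S_j=b_j$.

Suppose that $j$ is not a record. If $I_j\subseteq(-\infty,b_{j-1}]$, then
\[
E_j\le2z_jA_n\le4F_nA_n/N_n .
\]
Otherwise the right endpoint of $I_j$ is $b_j$ and has age at least $N_n$, and the
server went to the left endpoint, whose age is at most $A_n\le Y_n<N_n$. By
\eqref{eq:side}, this forces $U_j\le A_n/N_n$. In both cases
\[
\min\{E_j,U_j\}\le\frac{(1+4F_n)A_n}{N_n}=\frac{Y_n}{N_n}\,V_n<V_n .
\]
By the definition of $V_n$, this cannot hold for both values of $j$.
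\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
\textit{The event $G$.}
By Lemma~\ref{lem:Y} and the strong law of large numbers, almost surely
\begin{equation}
\label{eq:limits}
Y_n=o(n),\qquad \Sigma_n\sim n,\qquad E_1+\dots+E_n\sim n .
\end{equation}
Then $\ell_n\to\infty$ and $F_n/\Sigma_n\to0$, so all large $n$ are regular. Fix
$K\ge3$ such that the event $R$ that every $n\ge K$ is regular has positive
probability. Let $G$ be the event that $R$ and \eqref{eq:limits} hold, and that
\[
E_1\ge\max\{E_2,\dots,E_K\}\qquad\text{and}\qquad U_1,\dots,U_K>\tfrac12 .
\]
Because regularity includes the condition $\ell_n\ge3$, the event $R$ is determined
by $(T_i)_{i\ge1}$, $(E_i)_{i\ge2}$ and $(U_i)_{i>K}$. Hence
\[
\PP(G)=2^{-K}\,\EE\bigl[\I_R\,e^{-\max\{E_2,\dots,E_K\}}\bigr]>0 .
\]
From now on, let $w\in G$.

\smallskip
\textit{Records keep occurring.}
Suppose that $n<K$ is a record. By Lemma~\ref{lem:record}(c), and (b) with
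$\ell=1$,
\[
z_{n+1}\le E_{n+1}/N_n\le E_1/N_n\le S_n-a .
\]
So the left endpoint of $I_{n+1}$ lies in $I_1\cup\dots\cup I_n$, and by
\eqref{eq:young} its age is at most $t_{n+1}<N_n$. The right endpoint has age at
least $N_n$. Since $U_{n+1}>\frac12$, the server goes to the right, and $n+1$ is a
record. Thus the steps $1,\dots,K$ are all records. Applying Lemma~\ref{lem:two}
to each record $n\ge K$ in turn, we conclude that at least one of any two
consecutive steps is a record, and that \eqref{eq:behind} holds at every record
$n\ge K$.

\smallskip
\textit{Asymptotics.}
For $j>K$, let $n\in\{j-2,j-1\}$ be the last record before $j$, so that $n\ge K$.
By Lemma~\ref{lem:record}(c), $z_j\le2F_n/\Sigma_n\to0$ as $j\to\infty$. Hence
$t_j=\Sigma_{j-1}+o(j)\sim j$, and
\begin{equation}
\label{eq:lag}
0\le b_j-S_j\le2(z_{j-1}+z_j)\longrightarrow0 .
\end{equation}
Split the integral $E_j=\int_{I_j}h_j$ at $b_{j-1}$. By \eqref{eq:behind}, the part
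to the left of $b_{j-1}$ is at most
$2z_jA_n\le4F_nA_n/N_n\le Y_n/\Sigma_n$, which tends to $0$. The rest of $I_j$ is
$(b_{j-1},b_j]$. There $h_j=h_1+t_j=(1+o(1))\,j$ uniformly, since $h_1$ is bounded.
Therefore
\[
b_j-b_{j-1}=(1+o(1))\,\frac{E_j+o(1)}{j}.
\]
Summation by parts and \eqref{eq:limits} give $\sum_{j\le k}E_j/j\sim\log k$. So
$b_k\sim\log k$, and $S_k\sim\log k$ by \eqref{eq:lag}. In the mirrored case
$S_1<S_0$ we get $S_k\sim-\log k$.
\end{proof}

\end{document}
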